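\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}

\begin{document}

\title{Which weights preserve the power of two\\ in the Catalan numbers?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_n^b$ be the weighted Catalan numbers attached to a sequence of
integers $b=(b(0),b(1),\ldots)$. Write $\xi(n)$ for the exponent of $2$ in $n$
and $s(n)$ for the binary digit sum of $n$. Postnikov and Sagan, and later Gao
and Gu, found sufficient conditions for $\xi(C_n^b)=\xi(C_n)$ to hold for all
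$n$, and An settled the case of integer polynomials. We give a necessary and
sufficient condition for an arbitrary sequence: $b(0)$ must be odd and
$(\Delta^n b)(0)$ must be divisible by $2^{s(n+2)}$ for every $n\ge1$. It
follows that the exponent $n+1$ in the Postnikov--Sagan hypothesis can be
lowered to $\lfloor\log_2(n+3)\rfloor$ and no further. We also obtain the
correct form of a recently disproved conjecture of Gao and Gu, and the optimal
shift-invariant hypothesis for Konvalinka's extension to $q$-ary trees.
\end{abstract}

\section{Introduction}

For an integer $n$, let $\xi(n)$ be the exponent of $2$ in its prime
factorization, with $\xi(0)=\infty$. For $n\ge0$, let $s(n)$ be the number of
ones in its binary expansion. These two functions are tied together by the
{\it Catalan numbers\/}
$$
C_n=\frac{1}{n+1}\binom{2n}{n}
$$
through a classical consequence of Kummer's theorem on binomial coefficients.
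(See Deutsch and Sagan~\cite{ds} for a proof by group actions.)

\begin{theorem}\label{kummer}
For all $n\ge0$ we have $\xi(C_n)=s(n+1)-1$.
\end{theorem}

The purpose of this paper is to find all the weightings of Dyck paths under
which this formula survives. A {\it Dyck path\/} of length $2n$ goes from
$(0,0)$ to $(2n,0)$ by steps $[1,1]$ and $[1,-1]$ without passing below the
horizontal axis. Given a sequence $b=(b(0),b(1),\ldots)$, assign the weight
$b(h)$ to each ascent starting at height $h$, and weight a path by the product
over its ascents. The {\it weighted Catalan number\/} $C_n^b$ is the total
weight of the paths of length $2n$. Equivalently~\cite{fla},
\begin{equation}\label{cf}
\sum_{n\ge0}C_n^b\,x^n=
\cfrac{1}{1-\cfrac{b(0)x}{1-\cfrac{b(1)x}{1-\cfrac{b(2)x}{1-\cdots}}}}.
\end{equation}
Call an integer sequence $b$ {\it admissible\/} if $\xi(C_n^b)=\xi(C_n)$ for
every $n\ge0$. We use the difference and shift operators
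$$
(\Delta f)(h)=f(h+1)-f(h),\qquad (Sf)(h)=f(h+1).
$$

\begin{theorem}[Postnikov and Sagan~\cite{ps}]\label{PS}
If $b(0)$ is odd and $2^{n+1}\mid(\Delta^nb)(h)$ for all $n\ge1$ and $h\ge0$,
then $b$ is admissible.
\end{theorem}

Their motivating example was $b(h)=(2h+1)^2$, for which $C_n^b$ is the number
$L_n$ of combinatorial types of plane Morse links of order $n$~\cite{pos}.
Konvalinka~\cite{kon} extended Theorem~\ref{PS} to $q$-ary trees, where $q$ is
a prime power. He also conjectured the following criterion, which was proved
by An.

\begin{theorem}[An~\cite{an}]\label{An}
A polynomial $b(h)=c_0+c_1h+c_2h^2+\cdots$ with integer coefficients is
admissible if and only if $c_0$ is odd, $4\mid c_1+c_2+c_3+\cdots$, and
$2\mid c_3+c_5+c_7+\cdots$.
\end{theorem}

An also obtained a generalization of this criterion; for the contents of his
thesis we rely on the accounts in~\cite{gg,ip}. Xin and Xu~\cite{xx} found
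further sequences having the same powers of two as $C_n$. Gao and
Gu~\cite{gg} showed that for $n\ge2$ the divisor $2^{n+1}$ in Theorem~\ref{PS}
can be replaced by $2^n$. They conjectured that $b$ is admissible whenever
\begin{equation}\label{GG}
b(0)\text{ is odd},\quad b(0)\equiv b(1)\ (\mathrm{mod}\ 4),\quad
2^{n-s(n)}\mid(\Delta^nb)(h)\text{ for all }n\ge2,\ h\ge0 .
\end{equation}
Inagaki and Pramatarova~\cite{ip} have recently disproved this conjecture with
a family of cubic polynomials.

Our main result, Theorem~\ref{main} below, characterizes the admissible
sequences with no assumption on $b$. They are exactly the sequences
$$
b(h)=1+\sum_{n\ge0}2^{s(n+2)}a_n\binom hn,\qquad a_0,a_1,a_2,\ldots\in\Z .
$$
Thus the answer is linear in $b$, although $C_n^b$ is a polynomial of degree
$n$ in the weights. The exponents $s(n+2)$ for $n\ge1$ begin
$$
2,\ 1,\ 2,\ 2,\ 3,\ 1,\ 2,\ 2,\ 3,\ 2,\ 3,\ 3,\ 4,\ 1,\ \ldots
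$$
and grow at most logarithmically, whereas the exponents in Theorem~\ref{PS}
and in~\eqref{GG} grow linearly. Theorems~\ref{PS} and~\ref{An} and the
theorem of Gao and Gu all follow. We prove the main theorem and its
corollaries in Section~\ref{sec:main}. In Section~\ref{sec:q} we determine,
for every prime power $q$, the weights all of whose shifts satisfy
Konvalinka's congruence. The last section shows that the main theorem itself
does not carry over to $q=3$.

\section{The main theorem}\label{sec:main}

We prove a finite version of the characterization, which also locates the
first index at which an inadmissible sequence fails.

\begin{theorem}\label{main}
Let $b$ be any sequence of integers and let $N\ge1$. Then
$$
\xi(C_n^b)=\xi(C_n)\quad\text{for all }n\le N
$$
if and only if
\begin{enumerate}
\item $b(0)$ is odd, and
\item $2^{s(n+2)}\mid(\Delta^nb)(0)$ for $1\le n<N$.
\end{enumerate}
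In particular, $b$ is admissible if and only if $b(0)$ is odd and
$2^{s(n+2)}\mid(\Delta^nb)(0)$ for all $n\ge1$.
\end{theorem}

Instead of counting orbits of trees as in~\cite{ds,ps,gg}, we write the
continued fraction as a product of $2\times2$ matrices and multiply adjacent
factors in pairs. Each round of pairing removes one binary digit from the
height. Some of the ingredients are classical. The factorization of $b$ in
Lemma~\ref{factor} is the one used for chain sequences and $g$-fractions, and
the resulting matrix recursion is a form of Schur's algorithm; see
Wall~\cite{wall}. The pairing is the familiar decimation of transfer matrices.
The idea of finding a class of functions of the height which is closed under
the relevant operations comes from~\cite{ps}.

It is convenient to treat all weights at once. Let $a_0,a_1,\ldots$ be
indeterminates, and let $\cO$ be the localization of $\Z[a_0,a_1,\ldots]$ at
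the prime ideal $(2)$. Every element of $1+2\cO$ is a unit, and a power of $2$
divides an integer polynomial in $\cO$ only if it divides all of its
coefficients. Put
$$
R=\Big\{\sum_{m\ge0}c_mx^m\ :\ c_m\in2^{s(m)}\cO\text{ for all }m\Big\}.
$$

\begin{lemma}\label{ring}
The set $R$ is a ring with the following properties.
\begin{enumerate}
\item[(a)] If $f\in R$ has constant term in $1+2\cO$, then $1/f\in R$.
\item[(b)] If $f\in R$ has constant term $0$, then $f^2/2\in R$.
\item[(c)] Suppose that $\rho_m\in R$ has lowest term $2^{s(m)}x^m$ for each
$m\ge0$. A series $\sum c_m\rho_m$, with the $c_m$ in the fraction field of
$\cO$, lies in $R$ if and only if every $c_m$ lies in $\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
Closure under products follows from $s(m+m')\le s(m)+s(m')$. Since $R$ is
closed under $x$-adic limits, the geometric series gives (a). For (b), the
cross terms of $f^2$ occur in equal pairs, and the square terms are covered by
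$2s(m)-1\ge s(2m)$ for $m\ge1$. Part (c) follows by induction on $m$.
\end{proof}

Let $u=\sum_{n\ge0}C_nx^{n+1}$, so that $u=x+u^2$, and define
$$
t=\frac{u}{1-u},\qquad w=\frac{t}{1-t}=\frac{u}{1-2u},\qquad
u_k=\frac{t^{2^k}}{1+t^{2^k}}\quad(k\ge0).
$$
Then $u_0=u$, the series $u_k$ has lowest term $x^{2^k}$, and
\begin{equation}\label{uk}
u_{k+1}=\frac{u_k^2}{1-2u_k+2u_k^2}.
\end{equation}
By Theorem~\ref{kummer} we have $2u\in R$. Lemma~\ref{ring}(a,b) and induction
then show that $2u_k$, $2u_k^2$ and $2w^{2^k}$ lie in $R$ for all $k$. Let
$D(m)$ be the set of positions of the ones in the binary expansion of $m$, so
that $m=\sum_{k\in D(m)}2^k$. We conclude that Lemma~\ref{ring}(c) applies to
both of the families
\begin{equation}\label{bases}
2^{s(m)}w^m\qquad\text{and}\qquad \rho_m=\prod_{k\in D(m)}2u_k .
\end{equation}

The first family detects finite differences. For $f:\Z_{\ge0}\to\cO$,
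Newton's formula $f(h)=\sum_n(\Delta^nf)(0)\binom hn$ gives
$$
\hat f:=(1-t)\sum_{h\ge0}f(h)t^h=\sum_{n\ge0}(\Delta^nf)(0)\,w^n .
$$
So for $j=0,1,2$ we may define an $\cO$-module of functions by
$$
\cA_j=\{f: 2^{s(n+j)}\mid(\Delta^nf)(0)\text{ for all }n\ge0\}
=\{f: w^j\hat f\in R\}.
$$
Clearly $\Delta\cA_0\subseteq\cA_1$ and $\Delta\cA_1\subseteq\cA_2$. Also
$2\cA_0\subseteq\cA_1$, and the functions in $\cA_1$ take values in $2\cO$.
The condition in Theorem~\ref{main}, taken for all $n$, says that
$b-1\in\cA_2$.

The second family in~\eqref{bases} detects binary digits. Let $\chi_m(h)$ be
$1$ if $D(m)\subseteq D(h)$ and $0$ otherwise. For any function $f$ on
$\Z_{\ge0}$, write
$$
f_\ev(h)=f(2h),\qquad f_\od(h)=f(2h+1),\qquad
f^{(k)}(h)=f(2^{k+1}h+2^k-1).
$$

\begin{lemma}\label{digits}
Let $f:\Z_{\ge0}\to\cO$.
\begin{enumerate}
\item[(a)] $f\in\cA_0$ if and only if $f=\sum_m2^{s(m)}c_m\chi_m$ with all
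$c_m\in\cO$. The set $\cA_0$ is a ring, and if $f\in\cA_0$ then
$f_\ev\in\cA_0$ and $f_\od-f_\ev\in2\cA_0$.
\item[(b)] $f\in\cA_1$ if and only if $f_\ev\in2\cA_0$ and $f_\od\in\cA_1$.
This happens if and only if $f^{(k)}\in2\cA_0$ for every $k\ge0$.
\item[(c)] $f\in\cA_2$ if and only if $f_\ev\in\cA_1$ and
$f_\ev+f_\od\in2\cA_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\chi_m(h)=0$ for $h<m$ and $\chi_m(m)=1$, every function has a
unique expansion in the $\chi_m$. From $(1-t)\prod_k(1+t^{2^k})=1$ we get
$$
\hat\chi_m=(1-t)\prod_{k\in D(m)}t^{2^k}\prod_{k\notin D(m)}(1+t^{2^k})
=\prod_{k\in D(m)}u_k ,
$$
so the first assertion follows from Lemma~\ref{ring}(c). The others follow from
\begin{equation}\label{chi}
\chi_m\chi_{m'}=\chi_{m''},\qquad
\chi_{2m}(2h+\epsilon)=\chi_m(h),\qquad
\chi_{2m+1}(2h+\epsilon)=\epsilon\chi_m(h),
\end{equation}
where $D(m'')=D(m)\cup D(m')$ and $\epsilon\in\{0,1\}$.

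(b) Let $\sigma$ be the substitution $t\mapsto t^2$ on $\cO[[x]]=\cO[[t]]$.
Then $\sigma(\rho_m)=\rho_{2m}$ and $2u\,\sigma(\rho_m)=\rho_{2m+1}$. So for any
two series $P$ and $Q$, Lemma~\ref{ring}(c) gives
\begin{equation}\label{split}
\sigma(P)+u\,\sigma(Q)\in R\quad\Longleftrightarrow\quad
P\in R\text{ and }Q\in2R .
\end{equation}
Splitting the sum defining $\hat f$ by parity gives
$\hat f=(1-u)\sigma(\hat f_\ev)+u\,\sigma(\hat f_\od)$. Put $g=f_\ev+f_\od$.
Using the identities $wu=\sigma(w)$ and $w=u+2\sigma(w)$, we find
\begin{align}
w\hat f&=\sigma(w\hat g)+u\,\sigma(\hat f_\ev),\label{w1}\\
w^2\hat f&=\sigma(w\hat f_\ev+2w^2\hat g)+u\,\sigma(w\hat g).\label{w2}
\end{align}
By \eqref{split} and \eqref{w1}, $f\in\cA_1$ if and only if $f_\ev\in2\cA_0$
and $g\in\cA_1$. As $2\cA_0\subseteq\cA_1$, this is the first criterion.

We have $f^{(0)}=f_\ev$ and $f^{(k+1)}=(f_\od)^{(k)}$, so iterating the first
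criterion shows that $f\in\cA_1$ forces every $f^{(k)}$ into $2\cA_0$.
Conversely, suppose that every $f^{(k)}$ is in $2\cA_0$. Fix $l$, and change
$f$ to $0$ at the arguments congruent to $-1$ modulo $2^l$. By $l$ applications
of the first criterion, the new function is in $\cA_1$. It agrees with $f$
below $2^l-1$, and $l$ is arbitrary, so $f\in\cA_1$.

(c) By \eqref{split} and \eqref{w2}, $f\in\cA_2$ if and only if $g\in2\cA_1$
and $w\hat f_\ev+2w^2\hat g\in R$. When the first condition holds we have
$2w\cdot w\hat g\in R$, so the second reduces to $f_\ev\in\cA_1$.
\end{proof}

The next lemma is a nonlinear version of the fact that $\Delta$ maps $\cA_1$
onto $\cA_2$.

\begin{lemma}\label{factor}
If $b-1\in\cA_2$, then there is $\alpha\in\cA_1$ with $\alpha(0)=0$ and
$$
b=(1+\alpha)(1-S\alpha).
$$
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{closure}
\alpha\in\cA_1\quad\Longrightarrow\quad(1+\alpha)(1-S\alpha)-1\in\cA_2 .
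\end{equation}
If $g\in\cA_0$, then every $g^{(k)}$ is in $\cA_0$ by Lemma~\ref{digits}(a). So
the second criterion in Lemma~\ref{digits}(b) gives $\cA_0\cA_1\subseteq\cA_1$
and $\cA_1\cA_1\subseteq\cA_1$. Since $Sg=g+\Delta g\in\cA_0+\cA_1$, we also
have $(S\cA_0)\cA_1\subseteq\cA_1$. Now $\alpha_\ev\in2\cA_0$ and
$\alpha_\od\in\cA_1$, so both
$$
(\alpha\cdot S\alpha)_\ev=\alpha_\ev\cdot\alpha_\od\qquad\text{and}\qquad
(\alpha\cdot S\alpha)_\od=S(\alpha_\ev)\cdot\alpha_\od
$$
lie in $2\cA_1$. Hence $\alpha\cdot S\alpha\in\cA_2$ by Lemma~\ref{digits}(c).
The function in~\eqref{closure} is $-\Delta\alpha-\alpha\cdot S\alpha$, so it
is in $\cA_2$ as well.

We now construct $\alpha(h)=\sum_{j\ge1}c_j\binom hj$ by choosing the
$c_j\in2^{s(j+1)}\cO$ one at a time. Let $n\ge0$, and suppose that
$\alpha'(h)=\sum_{j=1}^nc_j\binom hj$ has been chosen so that
$b'=(1+\alpha')(1-S\alpha')$ agrees with $b$ at all $h<n$.
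By~\eqref{closure},
$$
b'(n)-b(n)=\big(\Delta^n(b'-b)\big)(0)\in2^{s(n+2)}\cO .
$$
Adding $c_{n+1}\binom h{n+1}$ to $\alpha'$ leaves $b'(h)$ unchanged for $h<n$
and subtracts $(1+\alpha'(n))c_{n+1}$ from $b'(n)$. Since $1+\alpha'(n)$ is a
unit, we can take $c_{n+1}=(b'(n)-b(n))/(1+\alpha'(n))$.
\end{proof}

We come to the pairing argument. Let $I$ be the $2\times2$ identity matrix
and put
$$
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
K=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
T_k=1-2u_k,\qquad M_k=I+T_kJ .
$$

\begin{lemma}\label{pairing}
Let $\alpha\in\cA_1$ and $G_h=I+\alpha(h)K$. For every $k\ge0$, the product
$$
M_0\,G_0\,M_0\,G_1\,M_0\cdots G_{2^k-2}\,M_0
$$
is a nonzero scalar multiple of a matrix $M_k+2E$, where $E$ has entries in $R$.
\end{lemma}

\begin{proof}
Since $J^2=K^2=I$ and $JK=-KJ$, the $R$-span $\Lambda$ of $I,J,K,JK$ is a ring.
Each of these four matrices commutes or anticommutes with $J$, so
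$JE+EJ\in2\Lambda$ for all $E\in\Lambda$. Let $\cB$ be the set of
matrix-valued functions
$$
h\mapsto\sum_m2^{s(m)}\chi_m(h)E_m\qquad(E_m\in\Lambda).
$$
By~\eqref{chi}, $\cB$ is a ring. It contains the constants in $\Lambda$ and the
functions $gI$ with $g\in\cA_0$, and for every $E\in\cB$ we have
\begin{equation}\label{B}
E_\ev\in\cB,\qquad E_\od-E_\ev\in2\cB,\qquad JE+EJ\in2\cB .
\end{equation}

Define matrix-valued functions $B_k$ by $B_0(h)=M_0$ and
$$
B_{k+1}=\frac1{1+T_k^2}\,(B_k)_\ev\,\big(I+\alpha^{(k)}K\big)\,(B_k)_\od .
$$
By induction, $B_k(h)$ is a nonzero scalar multiple of
$$
M_0\,G_{2^kh}\,M_0\,G_{2^kh+1}\,M_0\cdots G_{2^kh+2^k-2}\,M_0 .
$$
It therefore suffices to prove that $B_k\in M_k+2\cB$.

This is clear for $k=0$. Assuming it for $k$, we can use~\eqref{B} to write
$(B_k)_\ev=M_k+2E$ with $E\in\cB$, and then $(B_k)_\od\equiv M_k+2E$ modulo
$4\cB$. By Lemma~\ref{digits}(b), $\alpha^{(k)}=2g$ with $g\in\cA_0$. So
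$$
(1+T_k^2)B_{k+1}\equiv M_k^2+2(EM_k+M_kE)+2g\,M_kKM_k\pmod{4\cB}.
$$
The last two terms vanish modulo $4\cB$, because
\begin{align*}
EM_k+M_kE&=2E+T_k(EJ+JE)\in2\cB,\\
M_kKM_k&=(1-T_k^2)K=2(2u_k-2u_k^2)K\in2\Lambda .
\end{align*}
Equation~\eqref{uk} gives $T_{k+1}=2T_k/(1+T_k^2)$, so
$M_k^2=(1+T_k^2)M_{k+1}$. Finally, $1+T_k^2=2(1-2u_k+2u_k^2)$ is twice a unit
of $R$. Dividing by it, we obtain $B_{k+1}\in M_{k+1}+2\cB$.
\end{proof}

Our last lemma applies this to the generic weight
$$
\beta(h)=1+\sum_{j\ge0}2^{s(j+2)}a_j\binom hj .
$$

\begin{lemma}\label{generic}
For each $n\ge1$ there is a polynomial $Q_n$ with integer coefficients such that
\begin{equation}\label{triangular}
\frac{C_n^\beta-C_n}{2^{s(n+1)}}
=\beta(0)\beta(1)\cdots\beta(n-2)\,a_{n-1}+Q_n(a_0,\ldots,a_{n-2}).
\end{equation}
\end{lemma}

\begin{proof}
Since $\beta-1\in\cA_2$, we can write $\beta=(1+\alpha)(1-S\alpha)$ as in
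Lemma~\ref{factor}. Choose $k$ with $n\le2^k-2$, and define
$$
F_{2^k-1}=0,\qquad F_h=\frac{x}{1-\beta(h)F_{h+1}}\quad(0\le h\le2^k-2).
$$
Then $F_0/x$ is the continued fraction~\eqref{cf} for $\beta$, with the weight
at height $2^k-2$ replaced by $0$. A path of length $2n$ does not use that
weight, so the coefficient of $x^{n+1}$ in $F_0$ is $C_n^\beta$.

Consider the column vectors
$$
V_h=\begin{pmatrix}1-2(1-\alpha(h))F_h\\ T_0\end{pmatrix}.
$$
The entries of $G_hV_{h+1}$ are $1+\alpha(h)-2\beta(h)F_{h+1}$ and
$(1-\alpha(h))T_0$. Since $T_0^2=1-4x$, it follows that
$$
M_0G_hV_{h+1}=
\begin{pmatrix}2-2\beta(h)F_{h+1}-4(1-\alpha(h))x\\
T_0\,(2-2\beta(h)F_{h+1})\end{pmatrix}
=2\big(1-\beta(h)F_{h+1}\big)V_h .
$$
Moreover, $V_{2^k-1}$ is the first column of $M_0$. Hence $V_0$ is proportional
to the first column of the product in Lemma~\ref{pairing}. As $\alpha(0)=0$,
there are $c,d\in R$ with
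$$
1-2F_0=T_0\,\frac{1+2c}{T_k+2d}\equiv\frac{T_0}{T_k}\pmod{2R},
$$
where we have used that $T_k$ and $T_k+2d$ are units of $R$. Now
$T_k\equiv1\pmod{x^{2^k}}$ and $T_0=1-2u$. Comparing coefficients of $x^{n+1}$
shows that $2^{s(n+1)}$ divides $C_n^\beta-C_n$ in $\cO$, and hence in
$\Z[a_0,a_1,\ldots]$.

It remains to identify the dependence on $a_{n-1}$. The weight $\beta(h)$
involves only $a_0,\ldots,a_h$, and the coefficient of $a_{n-1}$ in
$\beta(n-1)$ is $2^{s(n+1)}$. Just one path of length $2n$ has an ascent at
height $n-1$. Its weight is $\beta(0)\cdots\beta(n-1)$, and all other paths
have only lower ascents. This gives~\eqref{triangular}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
By Newton's formula, $b$ is the specialization of $\beta$ at
$$
a_j=\frac{\big(\Delta^j(b-1)\big)(0)}{2^{s(j+2)}}\in\Z[\tfrac12].
$$
Conditions 1 and 2 say that $a_0,\ldots,a_{N-1}$ are integers. By
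Theorem~\ref{kummer}, we have $\xi(C_n^b)=\xi(C_n)$ exactly when the left side
of~\eqref{triangular} specializes to an integer. If $a_0,\ldots,a_{n-2}$ are
integers, then $b(0),\ldots,b(n-2)$ are odd and $Q_n(a_0,\ldots,a_{n-2})$ is an
integer. So in that case $\xi(C_n^b)=\xi(C_n)$ if and only if $a_{n-1}$ is an
integer. Induction on $N$ completes the proof.
\end{proof}

We turn to the corollaries. The hypothesis of Theorem~\ref{PS} is unchanged by
shifting $b$. The first corollary gives the weakest hypothesis with that
property, and repairs the conjecture of Gao and Gu.

\begin{corollary}\label{best}
Let $b$ be a sequence of integers.
\begin{enumerate}
\item All the shifts $b,Sb,S^2b,\ldots$ are admissible if and only if $b(0)$ is
odd and
$$
2^{\lfloor\log_2(n+3)\rfloor}\mid(\Delta^nb)(h)\qquad
\text{for all }n\ge1\text{ and }h\ge0 .
$$
\item Suppose that $2^{n-s(n)}\mid(\Delta^nb)(0)$ for all $n\ge2$. Then $b$ is
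admissible if and only if $b(0)$ is odd, $b(0)\equiv b(1)\pmod4$, and
$b(2)\equiv b(3)\pmod4$. In particular, a sequence satisfying~\eqref{GG} is
admissible if and only if $b(2)\equiv b(3)\pmod4$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, all shifts are admissible if and only if $b(0)$ is odd
and $2^{s(n+2)}\mid(\Delta^nb)(h)$ for all $n\ge1$ and $h\ge0$. A common
divisor of the values of $\Delta^jb$ also divides those of $\Delta^nb$ for
$n\ge j$. Since $\max_{1\le j\le n}s(j+2)=\lfloor\log_2(n+3)\rfloor$, the first
assertion follows.

For the second, $n-s(n)=\xi(n!)\ge\lfloor\log_2(n+3)\rfloor\ge s(n+2)$ when
$n\ge4$, and $2-s(2)=s(4)$. So only the conditions of Theorem~\ref{main} on
$b(0)$, $(\Delta b)(0)$ and $(\Delta^3b)(0)$ remain. The first two say that
$b(0)$ is odd and $b(0)\equiv b(1)\pmod4$. When they hold, $b(2)$ is odd and
$(\Delta^3b)(0)\equiv b(3)-b(2)\pmod4$.
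\end{proof}

No smaller nondecreasing exponent in the first part would imply even that $b$
itself is admissible. Indeed, for $k\ge2$ the sequence
$b(h)=1+2^{k-1}\binom h{2^k-3}$ is not admissible, although its differences of
positive order are divisible by $2^{k-1}$ and those of order greater than
$2^k-3$ vanish. The second part contains Theorem~\ref{An}: an integer
polynomial has $n!\mid(\Delta^nb)(0)$, and it satisfies
$$
b(3)-b(2)\equiv(c_1+c_2+c_3+\cdots)-2(c_3+c_5+\cdots)\pmod4 .
$$

Lemma~\ref{generic} also controls the odd part of $C_n^b$ to any precision.

\begin{corollary}\label{higher}
Let $b$ and $b'$ be admissible, and let $r\ge0$ and $N\ge1$. Then
$$
C_n^b\equiv C_n^{b'}\pmod{2^{s(n+1)+r}}\qquad\text{for all }n\le N
$$
if and only if
$$
(\Delta^nb)(0)\equiv(\Delta^nb')(0)\pmod{2^{s(n+2)+r}}\qquad
\text{for }0\le n<N .
$$
In particular, the odd parts of $L_n$ and $C_n$ are congruent modulo $4$ for
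all $n$.
\end{corollary}

\begin{proof}
Let $a_j$ and $a'_j$ be the integers at which $\beta$ specializes to $b$ and
$b'$. If $a_j\equiv a'_j\pmod{2^r}$ for $j\le n-2$, then~\eqref{triangular}
shows that $(C_n^b-C_n^{b'})/2^{s(n+1)}$ is congruent modulo $2^r$ to an odd
multiple of $a_{n-1}-a'_{n-1}$. Now induct on $N$. For the last assertion take
$b'=1$, $r=1$, and $b(h)=(2h+1)^2=1+8\binom h1+8\binom h2$.
\end{proof}

Finally, admissible sequences need not resemble polynomials. The following
family is uncountable and includes sequences which are not $2$-adically
continuous.

\begin{corollary}
If $b(h)$ is always odd and depends only on $\xi(\lfloor h/2\rfloor+1)$, then
$b$ is admissible. Every admissible sequence with values in $\{1,-1\}$ is of
this form.
\end{corollary}

\begin{proof}
Put $\delta=b-1$. The stated form means that $\delta_\ev=\delta_\od$ and that
each $(\delta_\ev)^{(k)}$ is an even constant. By Lemma~\ref{digits}(b,c), this
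implies $\delta\in\cA_2$. Conversely, suppose that $\delta\in\cA_2$ has values
in $\{0,-2\}$. Then $\delta_\ev+\delta_\od\in2\cA_1$ is divisible by $4$, so
$\delta_\ev=\delta_\od$. Each $(\delta_\ev)^{(k)}$ is in $2\cA_0$, so it is
constant modulo $4$ and hence constant.
\end{proof}

\section{Prime powers}\label{sec:q}

Fix a prime power $q=p^k$, and let $\xi_p$ and $s_p$ be the base $p$ analogues
of $\xi$ and $s$. In a {\it $q$-ary tree\/} each vertex has $q$ ordered
positions for children. Give a vertex the weight $b(h)$ if the path to it from
the root has exactly $h$ edges which are not in the rightmost position, and
weight a tree by the product over its vertices. Let $C_n^{(q)}(b)$ be the total
weight of the $q$-ary trees with $n$ vertices. Decomposing at the root, the
series $F_h=\sum_nC_n^{(q)}(S^hb)x^n$ satisfy
\begin{equation}\label{qrec}
F_h=1+x\,b(h)\,F_h\,F_{h+1}^{q-1}.
\end{equation}
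For $q=2$ we recover $C_n^b$. For $b=1$ we get
$C_n^{(q)}=\frac1{(q-1)n+1}\binom{qn}n$, and Legendre's formula
$\xi_p(m!)=(m-s_p(m))/(p-1)$ shows that
$$
e(n):=\xi_p\big(C_n^{(q)}\big)=\frac{s_p((q-1)n+1)-1}{p-1}.
$$
Konvalinka~\cite{kon} proved that
$C_n^{(q)}(b)\equiv C_n^{(q)}\pmod{p^{e(n)+k}}$ when $b(0)\equiv1\pmod q$ and
$q^{n+1}$ divides $\Delta^nb$ for all $n\ge1$. Gao and Gu~\cite{gg} replaced
$q^{n+1}$ by $q^n$ for $n\ge2$. Both hypotheses pass from $b$ to its shifts, so
both imply condition 2 below, in which the exponent grows at most
logarithmically with $n$.

\begin{theorem}\label{qmain}
For a sequence of integers $b$, the following are equivalent.
\begin{enumerate}
\item $C_n^{(q)}(S^hb)\equiv C_n^{(q)}\pmod{p^{e(n)+k}}$ for all $n,h\ge0$.
\item $p^{e(n+1)+k}\mid\big(\Delta^n(b-1)\big)(h)$ for all $n,h\ge0$.
\end{enumerate}
\end{theorem}

To prove this, let $\pi=p^{1/(p-1)}$ and $\kappa=\pi^{q-1}$, and work over
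$\Z_{(p)}[\pi]$. This is a discrete valuation ring in which $m!$ is a unit
times $\pi^{m-s_p(m)}$. In particular, $q!$ is a unit times $\kappa$. Let $\cH$
be the ring of {\it Hurwitz series\/} $\sum c_mz^m/m!$ with
$c_m\in\Z_{(p)}[\pi]$. We need the classical fact~\cite{hur} that
$f^m/m!\in\cH$ whenever $f\in\cH$ has constant term $0$. (It follows by
induction from $(f^m/m!)'=f'f^{m-1}/(m-1)!$.)

Substitute $x=z^{q-1}/\kappa$ and put $Y_h=zF_h$. Let $Y$ be the corresponding
series for $b=1$, and let $U=Y^{q-1}/\kappa$. For $m=(q-1)n+1$, the coefficient
of $z^m/m!$ in $Y_h$ is a unit, depending only on $n$, times
$C_n^{(q)}(S^hb)/p^{e(n)}$. Hence $Y\in\cH$, and condition 1 says that
$Y_h-Y\in q\cH$ for all $h$.

\begin{lemma}\label{hurwitz}
For $n\ge0$ and $2\le r\le q$, the series
$$
p^{e(n)}U^nY,\qquad p^{e(n)+k}U^{n+1},\qquad W_r:=q^{r-1}Y^{q-r}/\kappa
$$
lie in $\cH$.
\end{lemma}

\begin{proof}
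We have $\pi^{s_p(m)}(Y/\pi)^m\in\cH$ for all $m$, since this is a unit times
$Y^m/m!$. Taking $m=(q-1)n+1$ gives the first series. For the second, take
$m=(q-1)(n+1)$ and note that
$$
s_p(m)\le s_p((q-1)n+1)+s_p(q-2)=(p-1)(e(n)+k).
$$
For the third we need $\xi_p\big(q(q-1)\cdots(q-r+1)\big)\le(r-1)k$. This holds
because $q-1$ is prime to $p$ and each of the other $r-1$ factors contributes
at most $k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{qmain}]
Put $\delta=b-1$, and first assume condition 2. Write $Y_h=Y+qE(h)$.
Equation~\eqref{qrec} becomes $Y_h=z+b(h)Y_hY_{h+1}^{q-1}/\kappa$. Subtracting
the same equation for $b=1$ and dividing by $q$, we obtain $E=\Phi(E)$, where
\begin{align*}
\Phi(E)={}&\frac{\delta UY}{q}+qU\cdot E+(q-1)U\Delta E
+\delta U\big(E+(q-1)SE\big)\\
&+(1+\delta)\sum_{r=2}^qW_r
\left[\binom{q-1}{r}(SE)^r+\binom{q-1}{r-1}E\,(SE)^{r-1}\right].
\end{align*}

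Let $\cX$ be the set of functions $f$ from $\Z_{\ge0}$ to $\mathbb{Q}(\pi)[[z]]$
such that $U^j(\Delta^jf)(h)\in\cH$ for all $j,h\ge0$. The product rule
$$
\Delta^j(fg)=\sum_{i=0}^j\binom ji\big(S^i\Delta^{j-i}f\big)\big(\Delta^ig\big)
$$
shows that $\cX$ is a ring. It is closed under $S$, under $U\Delta$, and under
$z$-adic limits. It contains the constant functions with values in $\cH$, among
them $qU$ and the $W_r$ by Lemma~\ref{hurwitz}.

Condition 2 implies that $p^{e(i)+k}$ divides every value of $\Delta^j\delta$
whenever $0\le i\le j+1$. Indeed, for $i\ge1$ it divides every value of
$\Delta^{i-1}\delta$, and $e(0)=e(1)=0$. Combining this with
Lemma~\ref{hurwitz}, we see that the following series all lie in $\cH$:
$$
\frac{U^{j+1}Y\,\Delta^j\delta}{q}\ \ (\text{take }i=j+1),\qquad
U^{j+1}\Delta^j\delta\ \ (i=j),\qquad
U^j\Delta^j\delta\ \ (i=j-1).
$$
(The last is trivial for $j=0$.) Thus $\delta UY/q$, $\delta U$ and $\delta$
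are in $\cX$, and so $\Phi$ maps $\cX$ into itself.

Now $\Phi$ preserves the set of functions whose values have constant term $0$.
If two such functions agree modulo $z^m$, then their images agree modulo
$z^{m+1}$. So $E$ is the $z$-adic limit of the iterates $\Phi^m(0)$, and
therefore $E\in\cX$. In particular $E(h)\in\cH$ for all $h$, which is
condition 1.

Conversely, assume condition 1, and suppose that $n$ is the least order for
which condition 2 fails. After shifting $b$, we may assume that it fails at
$h=0$. Let
$$
b'(h)=1+\sum_{i<n}(\Delta^i\delta)(0)\binom hi .
$$
For $j<n$, each value of $\Delta^j(b'-1)$ is an integer combination of values
of $\Delta^j\delta$. For $j\ge n$ these values are $0$. So $b'$ satisfies
condition 2, and hence condition 1.

The sequences $b$ and $b'$ agree below $n$, and
$b(n)-b'(n)=(\Delta^n\delta)(0)$. The only trees with $n+1$ vertices whose
weight involves $b(n)$ are the $(q-1)^n$ paths having no rightmost edge, and no
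tree of this size involves a later weight. Consequently
$$
C_{n+1}^{(q)}(b)-C_{n+1}^{(q)}(b')
=(q-1)^n\,b(0)\cdots b(n-1)\,(\Delta^n\delta)(0).
$$
The left side is divisible by $p^{e(n+1)+k}$, and $b(i)\equiv1\pmod q$ for
$i<n$ by the minimality of $n$. So $p^{e(n+1)+k}$ divides
$(\Delta^n\delta)(0)$, a contradiction.
\end{proof}

\section{An open problem}

When $q=2$, Theorem~\ref{main} says that the two conditions of
Theorem~\ref{qmain} remain equivalent if both are restricted to $h=0$. This is
false for $q=3$. The sequence $b(h)=1+3\binom h3$ satisfies condition 2 at
$h=0$, since $e(4)=0$. However, recursion~\eqref{qrec} gives
$$
\big(C_n^{(3)}(b)\big)_{n=0}^{8}\equiv(1,\,1,\,3,\,12,\,25,\,3,\,24,\,21,\,0)
\pmod{27},
$$
whereas $C_8^{(3)}=43263\equiv9\pmod{27}$ and $e(8)=2$.

We do not know how to describe, for $q>2$, the individual sequences $b$ for
which $C_n^{(q)}(b)\equiv C_n^{(q)}\pmod{p^{e(n)+k}}$ holds for all $n$. The
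example shows that the obvious linear conditions are not the answer. Since
\eqref{qrec} is a fractional linear recursion only when $q=2$, some substitute
for the matrices of Lemma~\ref{pairing} seems to be needed.

\end{document}
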